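\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Cont}{{\mathscr C}}
\renewcommand{\O}{{\mathscr O}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem*{lemma}{\bf Lemma}

\title{Deforming singular simplices in Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of L\'arusson's theorem that the entire maps $\C^n\to X$, $n\geq 0$, into an Oka manifold $X$ form a strong deformation retract of the singular set of $X$. The deformation is constructed directly, by one induction on dimension, without homotopy groups or model categories. The same construction applies to spaces of maps from Stein manifolds to $X$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Taking up remarks of Gromov (\cite{Gromov}, Sec.\ 3.5.G and 3.5.G'), L\'arusson proved that every Oka manifold $X$ is homotopically elliptic: the singular set of $X$ strongly deformation retracts onto the simplices that extend to entire maps (\cite{Larusson1}, Th.\ 1). He also reported an unsuccessful attempt to construct the deformation directly. In Sec.\ 2 we give a direct construction, which yields a simpler proof of the theorem. In Sec.\ 3 we apply it to spaces of maps. First we recall the Oka property and describe earlier work.

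Let $T$ be a closed analytic subvariety of a reduced Stein space $S$; we call $T\hookrightarrow S$ a {\it Stein inclusion}. The {\it basic Oka property with interpolation} (BOPI) of a complex manifold $X$ for this inclusion says that a continuous map $S\to X$ whose restriction to $T$ is holomorphic is homotopic, relative to $T$, to a holomorphic map. As in \cite{Larusson1}, $X$ is {\it Oka} if it has BOPI for all Stein inclusions. This definition is all the Oka theory needed in Sec.\ 2.

The only earlier proof that we know of is the original one; the accounts in \cite{Larusson2}, Sec.\ 6, and in the appendix to \cite{Forstneric2} refer back to it. It applies the Oka property in four separate arguments: to fill horns, to compare path components, and to prove surjectivity and injectivity on homotopy groups, using the combinatorial description of the homotopy groups of a Kan complex. A theorem on model categories then supplies the deformation. We keep just one idea from that proof, found in its injectivity argument: extend a map from a contractible subcomplex and then apply BOPI. Carried out one dimension at a time, this step produces the deformation, and the Kan property and the weak equivalence follow at once.

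The inductive scheme comes from the smoothing of singular simplices, which goes back to Eilenberg \cite{Eilenberg} (see also \cite{Lee}, Th.\ 18.7). The version closest to ours is that of Friedman, Medina-Mardones, and Sinha \cite{FMS}. The use of a separate time interval for each dimension, the formula for $D$ below, and the alternating sum in our Lemma all appear there in the smooth setting. The difference here is that a singular simplex is defined on a compact set, whereas the Oka property applies to maps defined on all of $\C^n$. We therefore let the homotopies live on $\C^n$, and prescribe their initial values on the compact simplex only.

\section{Singular simplices deform to affine simplices}

\noindent
For $n\geq 0$, let
$$A_n=\{(t_0,\dots,t_n)\in\C^{n+1}:t_0+\dots+t_n=1\}\cong\C^n.$$
The points with nonnegative real coordinates form the standard simplex $T_n\subset A_n$. The $j$-th {\it face} of $A_n$ is the set where $t_j=0$, and $W_n$ is the union of the faces, so $W_0$ is empty. Write $\mathbf n=\{0,\dots,n\}$. For an order-preserving map $\theta:\mathbf m\to\mathbf n$, let $\theta_*:A_m\to A_n$ be the complex affine map taking the $i$-th vertex to the $\theta(i)$-th vertex.

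Let $X$ be a complex manifold. Under precomposition with the maps $\theta_*$, the continuous maps $T_n\to X$ form the singular set $sX=\Cont(T_\bullet,X)$, which is a Kan complex, and the holomorphic maps $A_n\to X$ form the {\it affine singular set} $eX=\O(A_\bullet,X)$. We write $d_j$ for the face maps. By the identity theorem, restriction to $T_n$ makes $eX$ a simplicial subset of $sX$. In \cite{Larusson1}, $X$ is called {\it homotopically elliptic} if the following conditions hold. We shall prove both.
\begin{enumerate}
\item[(a)] $eX$ is a Kan complex and $eX\hookrightarrow sX$ is a weak equivalence.
\item[(b)] $eX$ is a strong deformation retract of $sX$: there is a simplicial map $D:sX\times\Delta^1\to sX$ that is the identity at the vertex $0$ of $\Delta^1$, takes values in $eX$ at the vertex $1$, and is the projection on $eX\times\Delta^1$.
\end{enumerate}

We use the usual induction over skeleta. Let $F^n$ be the simplicial subset of $sX$ generated by $eX$ and the simplices of dimension less than $n$, so $F^0=eX$ and $\bigcup F^n=sX$. Then $F^{n+1}$ is obtained from $F^n$ by attaching each $n$-simplex $a\notin F^n$ along its boundary (see \cite{Hovey}, proof of Prop.\ 3.2.2). Thus, to extend a simplicial map $a\mapsto H_a$ from $F^n$ to $F^{n+1}$, it suffices to choose for each such $a$ an $n$-simplex $H_a$ of the target with $d_jH_a=H_{d_ja}$ for all $j$.

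The next lemma is routine. Part (i) and a version of part (ii) are also used, without proof, in \cite{Larusson1}.

\begin{lemma}
Let $n\geq 0$.
\begin{enumerate}
\item[(i)] A map $g:W_n\to X$ that is holomorphic on each face is holomorphic.
\item[(ii)] The set $C_n=(T_n\times\{0\})\cup(W_n\times[0,n])$ is a retract of $A_n\times[0,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p\in W_n$ and $N=\{j:p_j=0\}$. Identify $A_n$ with $\C^n$ by omitting a coordinate that is nonzero at $p$. For $E\subset N$, let $\pi_E$ be the projection that sets $t_j=0$ for $j\in E$. In a chart at $g(p)$, the sum
$$\sum_{\varnothing\neq E\subset N}(-1)^{|E|+1}\,g\circ\pi_E$$
is holomorphic near $p$ in $A_n$. On the $j$-th face, $j\in N$, the terms for $E$ and $E\cup\{j\}$, where $j\notin E\neq\varnothing$, cancel, leaving $g\circ\pi_{\{j\}}=g$. So the sum extends $g$ near $p$.

(ii) The retraction $\rho:A_n\to T_n$, $t\mapsto(|t_0|,\dots,|t_n|)/\sum|t_j|$, maps each face into itself. Moving $(t,\tau)$ linearly to $(\rho(t),0)$ therefore deforms $C_n$ within itself onto $T_n\times\{0\}$, so $C_n$ is contractible. The real hyperplanes on which one of $\tau$, $\operatorname{Re}t_j$, $\operatorname{Im}t_j$ is an integer cut $A_n\times[0,n]$ into a CW-complex with $C_n$ as a subcomplex. A contractible subcomplex is a retract, because its identity map is homotopic to a constant and so extends by the homotopy extension property (\cite{Hatcher}, Prop.\ 0.16).
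\end{proof}

\begin{theorem}[L\'arusson]
\label{mainresult}
If $X$ is Oka, then {\rm (a)} and {\rm (b)} hold, so $X$ is homotopically elliptic.
\end{theorem}

\begin{proof}
Let $J=[0,\infty]$. We construct a simplicial map $H:sX\to\Cont(A_\bullet\times J,X)$, taking each simplex $a:T_m\to X$ to a homotopy $H_a:A_m\times J\to X$, such that:
\begin{enumerate}
\item $H_a(\cdot,0)=a$ on $T_m$,
\item if $a\in F^n$, then $H_a(\cdot,\tau)$ is holomorphic and independent of $\tau$ for $\tau\geq n$.
\end{enumerate}
For $a\in F^0=eX$, let $H_a(t,\tau)=a(t)$.

Suppose that $H$ has been defined on $F^n$, and let $a$ be an $n$-simplex outside $F^n$. Place $H_{d_ja}$ on the $j$-th face of $A_n$. Since $H$ is simplicial on $F^n$, these homotopies agree where the faces meet and define a continuous map $h:W_n\times J\to X$. By (1), $a$ and $h$ together give a continuous map $C_n\to X$. By (ii), it has a continuous extension
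$$H_a:A_n\times[0,n]\to X.$$
By (2) and (i), the restriction of $H_a(\cdot,n)$ to $W_n$ is holomorphic. As $X$ is Oka, we can continue $H_a$ for $n\leq\tau\leq n+1$ by a homotopy, fixed on $W_n$, that ends in a holomorphic map. Let $H_a(\cdot,\tau)$ be this map for all $\tau\geq n+1$. By (2), $h$ is also stationary for $\tau\geq n$, so $H_a=h$ on all of $W_n\times J$, that is, $d_jH_a=H_{d_ja}$. Hence $H$ extends to $F^{n+1}$. Properties (1) and (2) pass from the new $n$-simplices to their degeneracies, and the induction is complete.

Now identify $T_1$ with $J$ by a homeomorphism taking the vertices $0$ and $1$ to $0$ and $\infty$. An $m$-simplex of $\Delta^1$ is an order-preserving map $\alpha:\mathbf m\to\mathbf 1$. Define $D:sX\times\Delta^1\to sX$ by
$$D(a,\alpha)(t)=H_a(t,\alpha_*t),\qquad t\in T_m.$$
This map is simplicial because $H_{a\circ\theta_*}(t,\tau)=H_a(\theta_*t,\tau)$. It is the identity at the vertex $0$ by (1), takes values in $eX$ at the vertex $1$ by (2), and is the projection on $eX\times\Delta^1$ by the definition of $H$ on $F^0$. This proves (b).

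Finally, a horn in $eX$ is filled by filling it in $sX$ and retracting, and the geometric realisation of $D$ shows that $|eX|\hookrightarrow|sX|$ is a homotopy equivalence. This proves (a).
\end{proof}

Note that the extension $H_a(\cdot,0)$ of $a$ is chosen during the induction. It could not be fixed in advance by means of retractions $A_n\to T_n$ commuting with all the maps $\theta_*$, for there are none: the two surjections $\mathbf 2\to\mathbf 1$ send $(1,-1,1)\in A_2$ to the points $(0,1)$ and $(1,0)$ of $T_1$, and no point of $T_2$ has the same two images.

The proof uses BOPI only for the inclusions $W_n\hookrightarrow A_n$. In particular, no separate interpolation hypothesis is needed to fill horns.

\section{Generalisations}

\noindent
The same construction proves the generalisations in \cite{Larusson1}, Sec.\ 3. A holomorphic map $f:X\to Y$ of complex manifolds has BOPI if, for every Stein inclusion $T\hookrightarrow S$, each continuous map $g:S\to X$ with $g|T$ and $f\circ g$ holomorphic can be deformed to a holomorphic map without changing $g|T$ or $f\circ g$. Fix such an $f$, a Stein inclusion $T\hookrightarrow S$, and holomorphic maps $u:T\to X$ and $v:S\to Y$ with $f\circ u=v|T$. Give the space of liftings
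$$L=\{g\in\Cont(S,X):g|T=u,\ f\circ g=v\}$$
the compact-open topology. Since $S$ is locally compact, a continuous map $A_n\to L$ amounts to a continuous map $g:S\times A_n\to X$ with $g(\cdot,t)\in L$ for all $t$. Call it holomorphic if $g$ is. The holomorphic maps form a simplicial subset $eL$ of $sL$.

The proof of Theorem \ref{mainresult} has one analytic step, in which a continuous map on $A_n$ that is holomorphic on each face is deformed, relative to $W_n$, to a holomorphic map. To carry out this step in $L$, let $g:S\times A_n\to X$ represent such a map, and consider the subvariety
$$V=(S\times W_n)\cup(T\times A_n)$$
of the Stein space $S\times A_n$. Near a point of $S\times W_n$, form the sum in the proof of the Lemma, with the projections acting on the second variable. It is holomorphic and equals $g$ on $S\times W_n$. It also equals $g$ on $T\times A_n$, since $g(x,t)=u(x)$ there and the coefficients add up to $1$. Near the remaining points of $V$, the map $g|V$ is given by $u$. Thus $g|V$ is holomorphic. So is $f\circ g$, which is given by $v$, and BOPI for $f$, applied to $V\hookrightarrow S\times A_n$, provides the required deformation. The rest of the proof goes through unchanged with $L$ in place of $X$.

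When $T$ is empty and $Y$ is a point, we have $L=\Cont(S,X)$, and we denote $eL$ by $e\O(S,X)$. We have proved the following.

\begin{theorem}
If $f$ has BOPI, then $eL$ is a Kan complex and a strong deformation retract of $sL$. In particular, if $X$ is an Oka manifold and $S$ is a Stein manifold, then $e\O(S,X)$ is a Kan complex and a strong deformation retract of $s\Cont(S,X)$.
\end{theorem}

The other assertions of \cite{Larusson1}, Th.\ 2, follow as they do there. For $X$ Oka and $S$ Stein, $\O(S,X)\hookrightarrow\Cont(S,X)$ is a weak equivalence by the parametric Oka principle \cite{Forstneric1}, and hence so is $e\O(S,X)\hookrightarrow s\O(S,X)$. Also, every smooth manifold $M$ is homotopy equivalent to a Stein manifold $S$ \cite{Grauert}, and then $e\O(S,X)$ represents the homotopy type of $\Cont(M,X)$.

\begin{thebibliography}{99}

\bibitem{Eilenberg}
S. Eilenberg, {\it Singular homology in differentiable manifolds}, Ann. of Math. (2) {\bf 48} (1947), 670--681.

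\bibitem{Forstneric1}
F. Forstneri\v c, {\it Oka manifolds}, C. R. Math. Acad. Sci. Paris {\bf 347} (2009), 1017--1020.

\bibitem{Forstneric2}
F. Forstneri\v c, {\it Oka manifolds: from Oka to Stein and back}, with an appendix by F. L\'arusson, Ann. Fac. Sci. Toulouse Math. (6) {\bf 22} (2013), 747--809.

\bibitem{FMS}
G. Friedman, A. M. Medina-Mardones, and D. Sinha, {\it The transverse singular complex}, preprint, 2026, arXiv:2604.27984.

\bibitem{Grauert}
H. Grauert, {\it On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) {\bf 68} (1958), 460--472.

\bibitem{Gromov}
M. Gromov, {\it Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. {\bf 2} (1989), 851--897.

\bibitem{Hatcher}
A. Hatcher, {\it Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hovey}
M. Hovey, {\it Model categories}, Mathematical Surveys and Monographs 63, Amer. Math. Soc., 1999.

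\bibitem{Larusson1}
F. L\'arusson, {\it Affine simplices in Oka manifolds}, Doc. Math. {\bf 14} (2009), 691--697.

\bibitem{Larusson2}
F. L\'arusson, {\it Eight lectures on Oka manifolds}, lecture notes, 2014, arXiv:1405.7212.

\bibitem{Lee}
J. M. Lee, {\it Introduction to smooth manifolds}, 2nd ed., Graduate Texts in Mathematics 218, Springer, 2013.

\end{thebibliography}

\end{document}
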